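\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{A note on strong similarity and the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be the von Neumann algebra of the free group $\F_\infty$. Pisier found a completely bounded unital homomorphism from $C^*(\F_\infty)$ to $N=B(H)\bar\otimes M$ that no invertible element of $N$ conjugates to a $*$-homomorphism, and that has no completely bounded lifting when $N$ is written as a quotient of a $C^*$-algebra with the WEP. We give a short proof of this theorem, with the same constants for $\F_n$. Our example is the tensor product of a classical uniformly bounded representation with the regular one. A similarity in $N$, or a lifting, would make the indicator function of the words of length one a bounded linear form on $C^*(\F_\infty)$, and a fourth moment computation rules this out.
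\end{abstract}

A unital homomorphism $u$ from a $C^*$-algebra into a von Neumann algebra $N$ is called \emph{strongly similar} to a $*$-homomorphism if $Su(\cdot)S^{-1}$ is a $*$-homomorphism for some invertible $S\in N$. The purpose of this note is to give a direct proof of the main result of \cite{P26}, which we state in its quantitative form. We write c.b.\ for completely bounded and WEP for the weak expectation property.

\begin{thm}[Pisier]\label{main}
Let $1\le n\le\infty$ and $\vp>0$. Let $C=C^*(\F_n)$ and $N=B(\ell_2)\bar\otimes M$, where $M$ is the von Neumann algebra of $\F_n$. There is a unital homomorphism $u:C\to N$ with $\|u\|_{cb}\le 1+4\vp$ and the following properties.
\begin{itemize}
\item[\rm(i)] If $S\in N$ is invertible and $Su(\cdot)S^{-1}$ is a $*$-homomorphism, then $\|S\|\|S^{-1}\|\ge\vp\sqrt n$.
\item[\rm(ii)] If $B$ is a $C^*$-algebra with the WEP, $q:B\to N$ a surjective $*$-homomorphism and $\hat u:C\to B$ a c.b.\ linear map with $q\hat u=u$, then $\|\hat u\|_{cb}\ge\vp\sqrt n$.
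\end{itemize}
In particular, when $n=\infty$ there is no such $S$ and no such $\hat u$.
\end{thm}

The choice $\vp=1/2$ gives the constants $3$ and $\sqrt n/2$ of \cite{P26}. It is classical that $C$ has the lifting property and that $N$ is QWEP, i.e.\ that pairs $(B,q)$ as in (ii) exist (see \cite[Ch.~13]{BO} and \cite{Pbook}). These two facts place the example in the desired class, but play no role in the proof.

Two proofs appear in \cite{P26}. The first, based on \cite{P07}, uses a c.b.\ projection onto the span of the generators to estimate the operators implementing a certain derivation. It then passes to (i) and (ii) through formulas for the maximally bounded (mb) norm, derived from Haagerup's similarity theorem and Christensen's theorem on derivations. The second uses the extension theorem for mb maps and the Haagerup--Pisier bound for factorizations of $R_n\cap C_n$ through $B(H)$. Pisier and Roydor \cite{PR} have since returned to these examples and, by means of a new characterization of injectivity, determined all the von Neumann algebras that receive a c.b.\ homomorphism not strongly similar to a $*$-homomorphism. We do not address that classification.

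None of these tools is needed below, and we never look for an operator in $N$ implementing a derivation. The proof of (i) is elementary. That of (ii) takes one more line, in which we use, as \cite{P26} does, Kirchberg's characterization of the WEP (see \cite[\S 13.2]{BO} or \cite[Ch.~9]{Pbook}):
\begin{equation}\label{K}
B\text{ has the WEP}\quad\Longrightarrow\quad B\otimes_{\min}C^*(\F_n)=B\otimes_{\max}C^*(\F_n).
\end{equation}
The whole proof is in \S\ref{s1}. The other two sections are complements: \S\ref{s2} explains where the example comes from, and \S\ref{s3} shows that even \eqref{K} can be avoided.

\begin{rem}
The ingredients are old; our contribution is to combine them. The operators $A_h$ below come from Pytlik and Szwarc \cite{PS}, and $\theta$ is a standard non-unitarizable representation of $\F_\infty$ (see \cite{BF} and \cite[Ch.~2]{Psim}). Tensoring a uniformly bounded representation with $\lambda$ goes back to De Canni\`ere and Haagerup \cite{DH}. Multiplying by $\rho$ and evaluating at $\delta_e$ is the usual way to deduce amenability from nuclearity. Pisier applies it to derivations in \cite{P07}, in the alternate argument sketched after the proof of the main theorem. Lemma \ref{L} is the familiar fourth moment proof of Khintchine's inequality.
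\end{rem}

\section{A c.b.\ homomorphism on $C^*(\F_n)$}\label{s1}

Let $G=\F_n$, with free generators $(g_j)$ and word length $|\cdot|$, and let $H=\ell_2(G)$. The regular representations are $\lambda(g)\delta_s=\delta_{gs}$ and $\rho(g)\delta_s=\delta_{sg^{-1}}$. We realize $N$ as $B(H\oplus H)\bar\otimes\lambda(G)''$. Elements of $\CC[G]\subset C$ are written as finite sums $x=\sum x_g\,g$, and $\|x\|$ is the norm in $C$.

Consider the Cayley tree of $G$, on which $G$ acts by left translation. For $h\in G$ let $A_h$ be ``one step towards $h$'': $A_h\delta_h=0$, and for $s\ne h$ we set $A_h\delta_s=\delta_{s'}$, where $s'$ is the neighbour of $s$ on the path from $s$ to $h$. This is a linear map on the finitely supported functions, and
\begin{equation}\label{A}
\lambda(g)A_h=A_{gh}\lambda(g),\qquad \|A_e-A_h\|\le2 .
\end{equation}
The identity holds because translations are automorphisms of the tree. For the inequality, note that $A_e\delta_s=A_h\delta_s$ unless $s$ lies on the path from $e$ to $h$, while on the span of that path $A_e$ and $A_h$ are the backward and forward shifts.

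Hence the block diagonal operator $\Delta$ on $H\otimes H$ given by
$$\Delta(\xi\otimes\delta_h)=(A_e-A_h)\xi\otimes\delta_h$$
has norm at most $2$. Let $\pi$ be the $*$-representation of $C$ with $\pi(g)=\lambda(g)\otimes\lambda(g)$, and put
$$u(x)=\begin{pmatrix}\pi(x)&\vp\,[\Delta,\pi(x)]\\0&\pi(x)\end{pmatrix}\qquad(x\in C).$$
By the Leibniz rule $u$ is a unital homomorphism, and $\|u\|_{cb}\le1+2\vp\|\Delta\|\le 1+4\vp$.

For finitely supported $\xi$, \eqref{A} gives
$$[\Delta,\pi(g)](\xi\otimes\delta_h)
=\big((A_e-A_{gh})-(A_g-A_{gh})\big)\lambda(g)\xi\otimes\delta_{gh}
=(A_e-A_g)\lambda(g)\xi\otimes\delta_{gh}.$$
Therefore
\begin{equation}\label{u}
u(g)=\theta(g)\otimes\lambda(g),\quad\text{where}\quad
\theta(g)=\begin{pmatrix}\lambda(g)&\vp(A_e-A_g)\lambda(g)\\0&\lambda(g)\end{pmatrix}\in B(H\oplus H).
\end{equation}
In particular $u$ takes its values in $N$. The upper right corner of $\theta(g)$ has the coefficient
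\begin{equation}\label{coef}
\vp\,\langle(A_e-A_g)\lambda(g)\delta_e,\delta_e\rangle=\vp\,\langle A_e\delta_g,\delta_e\rangle=\vp\,1_{\{|g|=1\}}.
\end{equation}
The only lower estimate that we need concerns this function.

\begin{lem}\label{L}
If $\big|\sum_{|g|=1}x_g\big|\le c\|x\|$ for all $x\in\CC[G]$, then $c\ge\sqrt n$.
\end{lem}

\begin{proof}
Let $\tau$ be the state on $C$ given by $\tau(x)=\langle\lambda(x)\delta_e,\delta_e\rangle$. Fix a finite $k$ with $1\le k\le n$ and let $a=\sum_{j\le k}(g_j+g_j^{-1})$. If $x$ is a polynomial in $a$, then $\sum_{|g|=1}x_g=\tau(ax)$. So $|\tau(ax)|\le c\|x\|$ for all $x$ in the commutative $C^*$-algebra generated by $1$ and $a$. Taking $x=a(|a|+t)^{-1}$ and letting $t\downarrow0$, we get $\tau(|a|)\le c$.

Now $\tau(a^2)=2k$. Moreover $\tau(a^4)\le2(2k)^2$, since a product $s_1s_2s_3s_4$ of words of length one equals $e$ only if $s_1s_2=s_3s_4=e$ or $s_2s_3=s_1s_4=e$. By H\"older's inequality for the spectral measure of $a$,
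$$(2k)^3=\tau(a^2)^3\le\tau(|a|)^2\,\tau(a^4)\le 2c^2(2k)^2 .$$
Thus $c^2\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r(g)=1\otimes\rho(g)$. This is a unitary representation of $G$ commuting with $N$. For $x\in\CC[G]$ put
$$w(x)=\sum x_g\,u(g)r(g)=\sum x_g\,\theta(g)\otimes\lambda(g)\rho(g).$$
Since $\lambda(g)\rho(g)\delta_e=\delta_e$, \eqref{coef} shows that
\begin{equation}\label{w}
\vp\,\Big|\sum_{|g|=1}x_g\Big|\le\Big\|\sum x_g\theta(g)\Big\|\le\|w(x)\|.
\end{equation}

Let $S$ be as in (i). Then $g\mapsto Sw(g)S^{-1}=\big(Su(g)S^{-1}\big)r(g)$ is the product of two commuting unitary representations, so it is a unitary representation. Hence
$$\|w(x)\|\le\|S\|\|S^{-1}\|\,\|x\|.$$

Let $\hat u$ be as in (ii). Since $q$ and $r$ have commuting ranges, and by \eqref{K},
$$\|w(x)\|\le\Big\|\sum x_g\,\hat u(g)\otimes g\Big\|_{\max}
=\Big\|\sum x_g\,\hat u(g)\otimes g\Big\|_{\min}
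\le\|\hat u\|_{cb}\Big\|\sum x_g\,g\otimes g\Big\|_{\min}
\le\|\hat u\|_{cb}\|x\|,$$
the last step because $g\mapsto g\otimes g$ is a unitary representation.

By \eqref{w} and Lemma \ref{L}, both $\|S\|\|S^{-1}\|$ and $\|\hat u\|_{cb}$ are at least $\vp\sqrt n$.
\end{proof}

\begin{rem}
Since $\lambda\otimes\lambda$ is a multiple of $\lambda$, the homomorphism $u$ factors through the reduced algebra $C^*_\lambda(\F_n)$, with the same cb-norm. So the theorem also holds with $C^*_\lambda(\F_n)$ in place of $C$.
\end{rem}

\section{Unitarizable representations and strong similarity}\label{s2}

The following general fact is what suggests \eqref{u}. Its first assertion is Fell's absorption principle for uniformly bounded representations, as in \cite{DH}.

\begin{pro}
Let $\theta:G\to B(K)$ be a uniformly bounded representation of a discrete group. Then $\theta\otimes\lambda$ extends to a c.b.\ homomorphism $u:C^*(G)\to B(K)\bar\otimes\lambda(G)''$. It is strongly similar to a $*$-homomorphism if and only if $\theta$ is unitarizable.
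\end{pro}

\begin{proof}
The operator $W(\xi\otimes\delta_h)=\theta(h)\xi\otimes\delta_h$ is bounded and invertible, and $\theta(g)\otimes\lambda(g)=W(1\otimes\lambda(g))W^{-1}$. This proves the first assertion. If $S_0$ unitarizes $\theta$, then $S_0\otimes1$ unitarizes $\theta\otimes\lambda$. Conversely, if $S\in B(K)\bar\otimes\lambda(G)''$ unitarizes $\theta\otimes\lambda$, then as in \S\ref{s1} it also unitarizes $g\mapsto\theta(g)\otimes\lambda(g)\rho(g)$. Hence $\xi\mapsto\|S(\xi\otimes\delta_e)\|$ is an equivalent Hilbertian norm on $K$ that is invariant under $\theta$.
\end{proof}

\section{A proof without Kirchberg's theorem}\label{s3}

We used \eqref{K} only to obtain $\|w(x)\|\le\|\hat u\|_{cb}\|x\|$. This can also be read off from Lance's definition of the WEP: for some faithful representation $B\subset B(K)$, the inclusion $B\subset B^{**}$ extends to a completely positive contraction $B(K)\to B^{**}$. Composing with the normal extension of $q$, we get a completely positive contraction $\Phi:B(K)\to N$ that extends $q$.

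By the factorization theorem for c.b.\ maps (see \cite[Appendix B]{BO}), we may write $\hat u(\cdot)=V^*\sigma(\cdot)W$, where $\sigma:C\to B(L)$ is a $*$-representation and $V,W:K\to L$ satisfy $\|V\|\|W\|=\|\hat u\|_{cb}$. View all these operators in $D=B(K\oplus L)$, and extend $\Phi$ to $D$ by first compressing to $K$. Then $u(g)=\Phi(V^*\sigma(g)W)$. Like any completely positive contraction, $\Phi$ induces a contraction $D\otimes_{\max}C\to N\otimes_{\max}C$ (see \cite[\S 3.5]{BO}). Hence
$$\|w(x)\|\le\Big\|\sum x_g\,u(g)\otimes g\Big\|_{N\otimes_{\max}C}
\le\|V\|\|W\|\,\Big\|\sum x_g\,\sigma(g)\otimes g\Big\|_{D\otimes_{\max}C}
\le\|\hat u\|_{cb}\|x\|,$$
since $x\mapsto\sum x_g\,\sigma(g)\otimes g$ is a $*$-homomorphism on $\CC[G]$.

\end{document}
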